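\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}

\title[Universal K\"ahler manifolds for Lagrangians]{Universal K\"ahler manifolds for simply connected Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd $n\geq5$, we construct a single closed K\"ahler manifold of complex dimension $n$ which contains every closed, simply connected, stably parallelizable $n$-manifold as an embedded Lagrangian submanifold. Infinitely many copies of all of these manifolds can be embedded at once, with pairwise disjoint images. They are carried by one compact branched Lagrangian whose strata have vanishing Euler characteristic, and their sheets are pulled apart by an irrational deformation of the symplectic form. Along the way, we show that a closed connected orientable manifold has infinitely many disjoint Lagrangian copies in some closed symplectic manifold if and only if its Euler characteristic is zero.
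\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A basic problem in symplectic topology is to determine which closed manifolds occur as Lagrangian submanifolds of a given symplectic manifold. Pseudoholomorphic curves often make the answer very restrictive. Gromov~\cite{Gromov} proved that $\C^n$ contains no closed simply connected Lagrangian, and a theorem of Viterbo and Eliashberg excludes negatively curved Lagrangians from uniruled manifolds of complex dimension at least three~\cite{EGH}. There is also some flexibility: Ekholm, Eliashberg, Murphy, and Smith~\cite{EEMS} embed $M\#(S^1\times S^2)$ in $\C^3$ for every closed orientable $3$-manifold $M$. By Gromov's theorem, however, no construction which takes place in a Darboux ball can produce simply connected examples.

If the ambient space may depend on the manifold, there is no restriction, since a disk cotangent bundle embeds in a projective variety~\cite{LM}. Several results give more control over the ambient space. Gayet~\cite{Gayet} showed that a given closed hypersurface of $\R^{n+1}$ is a Lagrangian in every smooth hypersurface of $\mathbb{P}^{n+1}$ of sufficiently large degree. Building on~\cite{EGL}, Lazarev~\cite{Lazarev} placed any finite collection of manifolds satisfying the necessary formal conditions in one Weinstein domain of prescribed topology. For infinite collections he obtains a Weinstein manifold of infinite type, and he raises the question of whether a compact domain can contain infinitely many homotopy types. These results leave open whether a \emph{fixed} closed symplectic manifold can contain simply connected Lagrangians of essentially arbitrary diffeomorphism type. Our main result is that this happens in odd dimensions.

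\begin{theorem}\label{main}
Let $n\geq5$ be odd. There is a smooth connected complex projective $n$-fold $X$ with a K\"ahler form $\Omega$ such that every closed, simply connected, stably parallelizable $n$-manifold admits a Lagrangian embedding in $(X,\Omega)$. Moreover, $X$ contains a family of pairwise disjoint Lagrangian submanifolds in which each of these manifolds occurs infinitely often.
\end{theorem}

The theorem applies, for instance, to all homotopy spheres, to all simply connected closed hypersurfaces of $\R^{n+1}$, and to all simply connected spin $5$-manifolds. No connected summand or product factor has to be added.

The proof passes through a packing problem. Seidel~\cite{Seidel} asks what restricts a collection of pairwise disjoint Lagrangians in a given symplectic manifold. The intersection form bounds the number of orientable members with nonzero Euler characteristic, and Seidel bounds the number of homology spheres in Liouville manifolds admitting a dilation. On the other hand, Keating, Smith, and Wemyss~\cite[Proposition 6.11]{KSW} recently found a closed symplectic $6$-manifold containing infinitely many disjoint Lagrangian $3$-spheres. We show that the Euler characteristic is the only obstruction which is independent of the ambient space, in even as well as odd dimensions.

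\begin{theorem}\label{packing}
Let $L$ be a closed connected orientable manifold. There is a closed symplectic manifold containing infinitely many pairwise disjoint Lagrangian submanifolds diffeomorphic to $L$ if and only if $\chi(L)=0$. In that case the ambient space can be taken to be a projective manifold with a K\"ahler form.
\end{theorem}

The spheres of~\cite{KSW} lie over paths in a surface, and where two paths cross, the fibers are kept apart by an irrational flux. Irrational rotations play a similar role in~\cite{BS}. We use the same mechanism on manifolds which fiber over the circle. Our first step is to encode it in a structure which can be glued along any closed hypersurface, so that it can be built by induction on dimension using Asimov's round handles~\cite{Asimov}. The second step is to find one compact branched manifold which carries all the manifolds of Theorem~\ref{main}, and all of whose strata have Euler characteristic zero. As in the work of Gromov and Lawson~\cite{GL}, simple connectivity allows us to use only surgeries of codimension at least three. The normal disk of such a surgery contains a solid torus with connected complement, and we confine the branching to the boundaries of these solid tori.

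\begin{remark}
The construction takes place in a Weinstein domain whose symplectic form has been perturbed in an irrational cohomology class. It therefore does not answer Lazarev's question in the exact setting, and we do not claim that $[\Omega]$ can be chosen rational. The second assertion of Theorem~\ref{main} fails for even $n$, since $\chi(S^n)\neq0$. We do not know whether the first assertion holds for even $n$, or without stable parallelizability.
\end{remark}

In Section~\ref{branched} we give a criterion for a manifold carried by a branched manifold to embed as a Lagrangian in a projective manifold. Section~\ref{families} introduces separating families and proves Theorem~\ref{packing}. The universal branched manifold is built in Section~\ref{universal}, and Theorem~\ref{main} is proved in Section~\ref{final}.

\section{Branched Lagrangian submanifolds}\label{branched}
We will use a special class of branched manifolds in the sense of Williams~\cite{Williams}. Lagrangian branched submanifolds, and the Lagrangians they carry, were previously studied by Lee~\cite{Lee}.

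\subsection{Branched manifolds}
Let $U\subset\R^n$ be open. Fix $k\leq n$, signs $s_1,\ldots,s_k$, and a nonempty collection $\mathcal{I}$ of subsets of $\{1,\ldots,k\}$. Let $\rho\colon\R\to\R$ be a smooth function with $\rho=0$ on $(-\infty,0]$ and $\rho'>0$ on $(0,\infty)$, and set
\[ \phi_I(x)=\sum_{a\in I}s_a\,\rho(x_a),\qquad I\in\mathcal{I}. \]
The associated \emph{local model} is the union of the graphs of the forms $d\phi_I$ in $T^*U$. These graphs are its \emph{sheets}. The sheets $I$ and $I'$ meet over $x$ exactly when $x_a\leq0$ for all $a\in I\triangle I'$, so the model does not depend on $\rho$ as a space over $U$. We call $x_1,\ldots,x_k$ the \emph{switch functions}. We say that $x_a$ is \emph{active} at a point $z$ if $x_a(z)=0$ and $a\in I\triangle I'$ for two sheets through $z$.

\begin{definition}
A \emph{branched $n$-manifold} is a second countable Hausdorff space with an atlas of local models. Near each point, a transition map must cover a diffeomorphism of the bases, take sheets to sheets, and preserve the active switch functions and the differences $\phi_I-\phi_{I'}$ for every $\rho$. A branched manifold with boundary is required to be a product in a collar of its boundary.
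\end{definition}

Functions, forms, vector fields, and metrics on a branched manifold $Z$ are by definition locally pulled back from $U$. There are partitions of unity by such functions. The \emph{strata} are the components of the sets on which a given number of switch functions are active. Each stratum is a manifold, locally cut out by its active switch functions. A \emph{regular value} of a map from $Z$ to a manifold is a value which is regular on every stratum. For compact $Z$ the regular values are open and dense. Products, regular level sets, and hence transverse fiber products of branched manifolds are branched manifolds.

\begin{definition}
A \emph{carrying map} $e\colon L\to Z$ is a map from an $n$-manifold which takes a neighborhood of each point diffeomorphically onto an open subset of a sheet.

Suppose that $Z$ is compact, and fix a finite atlas. Two distinct points $y,y'\in L$ are \emph{neighbors} if their images lie in one chart, over the same point $x\in U$. If the images lie on the sheets $I$ and $I'$, the \emph{branching covectors} of $(y,y')$ are
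\[ s_a\,dx_a\quad(a\in I\setminus I',\ x_a>0),\qquad -s_a\,dx_a\quad(a\in I'\setminus I,\ x_a>0). \]
\end{definition}

We identify the tangent spaces at two neighbors with $T_xU$. The branching covectors are linearly independent, there are none exactly when $e(y)=e(y')$, and $d\phi_I-d\phi_{I'}$ is a combination of them with positive coefficients. A condition on neighbors is always meant to hold for some finite atlas, and hence for its refinements. A form on $L$ is \emph{bounded} if it is bounded in a metric pulled back from $Z$. The goal of this section is the following criterion, in which $L$ may have infinitely many components.

\begin{proposition}\label{criterion}
Let $Z$ be a closed branched $n$-manifold with a closed $2$-form $\eta$, let $e\colon L\to Z$ be a carrying map, and let $\beta$ be a bounded $1$-form on $L$ with $d\beta=e^*\eta$. Suppose that for all neighbors $y,y'$, with branching covectors $\zeta_i$, we have
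\begin{equation}\label{nonzero}
\beta_y-\beta_{y'}+\sum_i t_i\zeta_i\neq0\qquad\text{whenever all }t_i>0.
\end{equation}
Then $L$ admits an injective Lagrangian immersion into a smooth connected projective $n$-fold equipped with a K\"ahler form.
\end{proposition}

\subsection{Weinstein neighborhoods}
Once $\rho$ is chosen, each transition map extends locally to a symplectomorphism of cotangent bundles: subtract $d\phi_I$ for a sheet through the given point, apply the cotangent lift, and add the corresponding form in the other chart. The result does not depend on $I$, and these germs satisfy the cocycle condition. After shrinking the charts as in~\cite{WB}, we obtain a symplectic manifold containing $Z$, covered by neighborhoods of the local models in $(T^*U,dp\wedge dx)$. Functions and forms on $Z$ pull back to it.

\begin{lemma}\label{weinstein}
For a suitable $\rho$, a closed branched manifold $Z$ has a neighborhood $W$ in this symplectic manifold which is a Weinstein domain.
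\end{lemma}
\begin{proof}
We first choose a function $f$ on $Z$ whose restrictions to the strata have finitely many critical points in total, near each of which
\[ f=\mathrm{const}+\sum_a x_a^2+\sum_j\pm y_j^2. \]
Here the $x_a$ are the active switch functions and the $y_j$ are the remaining coordinates. We construct $f$ by induction on the dimension of the strata. Once it has been fixed near the lower strata, its critical set on the next stratum is compact. We perturb it to be Morse there, and then adjust it in the normal directions near the critical points.

Next, choose a vector field $v$ on $Z$ such that $v(x_a)=x_a^3$ near every point where $x_a$ is active, $v(f)>0$ away from the critical points above, and
\[ v=\sum_a x_a^3\,\partial_{x_a}+\sum_j\pm y_j\,\partial_{y_j} \]
near them. Near any other point we can take $f$ to be the coordinate $y_1$ and use $\sum x_a^3\partial_{x_a}+\partial_{y_1}$. The conditions are convex, so the local choices can be patched.

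For small $\mu>0$, take $\rho(t)=\exp(-1/(2\mu t^2))$ for $t>0$. Then $\mu v(\phi_I)=\phi_I$ in sufficiently small charts. It follows that
\[ \lambda=p\,dx-\mu\,d\langle p,v\rangle \]
is invariant under translation by $d\phi_I$, and so defines a global Liouville form. Its Liouville field $\mathcal{X}$ is the sum of $p\,\partial_p$ and the cotangent lift of $\mu v$. For $\mu$ small, we therefore have
\[ \mathcal{X}\,|p-d\phi_I|^2\geq|p-d\phi_I|^2 \]
with respect to a fixed metric on $Z$. The continuous function $\min_I|p-d\phi_I|^2$ is well defined near $Z$, vanishes exactly on $Z$, and decays exponentially under the backward flow. Thus $Z$ is asymptotically stable for $-\mathcal{X}$, and so it has a smooth Lyapunov function~\cite{Wilson}. A small sublevel set $W$ of that function is a Liouville domain.

We have $\mathcal{X}f>0$ on $W$ outside the cotangent fibers over the critical points. Near each critical point, choose a cutoff function $\psi$ on the base, and replace $\mu v$ by $\mu v+\epsilon\psi\sum x_a\partial_{x_a}$ in the formula for $\lambda$. For small $\epsilon>0$ the new Liouville field is still transverse to $\partial W$, and its only zero in this fiber is a hyperbolic zero at $p=0$. It is gradient-like for the Morse function $f+\epsilon'\sum\psi|p|^2$, where $\epsilon'>0$ is small and the sum is over the critical points. After adding a collar, we can make this function constant on the boundary.
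\end{proof}

\subsection{Projective compactification}
The next lemma is a variant of the embedding theorem of Lisca and Mati\'c~\cite{LM} which keeps track of $H^2$.

\begin{lemma}\label{compactify}
Let $(W,\omega)$ be a Weinstein domain of dimension $2n$ and $\eta$ a closed $2$-form on $W$. There is a smooth connected projective $n$-fold $X$ such that, for all small $\epsilon$, the domain $(W,\omega-\epsilon\eta)$ embeds symplectically in $X$ equipped with some K\"ahler form.
\end{lemma}
\begin{proof}
By attaching $1$-handles we may assume that $W$ is connected. We also add a collar, so that Moser's argument applies to small exact perturbations of the form. The completion $V$ of $W$ is Weinstein homotopic to a Stein manifold~\cite[Theorem 1.1]{CE}.

Let $\mathcal{A}$ be the variety of idempotent matrices of rank one and of large size. It is a homogeneous affine variety, homotopy equivalent to a projective space. By the Oka principle~\cite{Grauert} and the embedding theorem for Stein manifolds, there is a proper holomorphic embedding
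\[ \iota\colon V\to\mathcal{A}^k\times\C^l\subset\C^m \]
for which $H^2(\mathcal{A}^k;\R)\to H^2(V;\R)$ is onto. The complete symplectic structure of a Stein manifold does not depend on the exhausting function~\cite{EG}, so $W$ embeds symplectically in $(V,\iota^*\omega_{\mathrm{std}})$ by a homotopy equivalence.

Let $V'\Subset V$ be a domain containing $W$. By~\cite[Corollary 1.7]{DLS}, we can approximate $\iota$ on $V'$ by an embedding whose image lies in an $n$-dimensional algebraic subvariety of $\mathcal{A}^k\times\C^l$. Take the closure of this subvariety in $\mathbb{P}^m$, normalize it, and resolve its singularities. This gives a projective manifold $X\supset V'$ and a morphism $\pi\colon X\to\mathbb{P}^m$.

There is an ample divisor on $X$ which is a combination of exceptional divisors and the preimage of the hyperplane at infinity. Hence $X$ has a K\"ahler form $\Omega'$ which is exact on $V'$. Choose a K\"ahler form $\omega'$ on $\mathbb{P}^m$ which agrees with $\omega_{\mathrm{std}}$ on a large ball. For small $\epsilon'>0$, the form $\Omega=\pi^*\omega'+\epsilon'\Omega'$ is K\"ahler, and $(W,\omega)$ embeds in $(X,\Omega)$ by Moser's argument.

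The line bundles pulled back from $\mathcal{A}^k$ to $\pi^{-1}(\C^m)$ are algebraic, so they extend over $X$. Consequently $[\eta]$ is the restriction of the class of a closed real $(1,1)$-form $\widehat{\eta}$. The form $\Omega-\epsilon\widehat{\eta}$ is K\"ahler for small $\epsilon$, and we apply Moser's argument once more.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
If $e(y)$ lies on the sheet $I$ over $x$, send $y$ to $(x,d\phi_I(x)+\epsilon\beta_y)$. This is independent of the chart. Since $\beta$ is bounded, it defines an immersion $L\to W$ for small $\epsilon>0$, which is Lagrangian for $\omega-\epsilon\eta$. If two distinct points have the same image and $\epsilon$ is small enough, then they are neighbors, and
\[ d\phi_I-d\phi_{I'}+\epsilon(\beta_y-\beta_{y'})=0. \]
This contradicts~\eqref{nonzero}. Now apply Lemmas~\ref{weinstein} and~\ref{compactify}.
\end{proof}

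\section{Separating families}\label{families}
Fix $r\geq1$, and write $\T=\R^r/\Z^r$ and $\Delta=(-\frac14,\frac14)^r$. We also regard $\Delta$ as a subset of $\T$. Theorem~\ref{packing} only needs $r=1$.

\subsection{Irrational flux}
We will pull two sheets apart in one of two ways, using either a closed $1$-form or the differential of a function.

\begin{definition}
Let $B$ be a compact branched manifold and $e\colon Y\to B$ a carrying map. \emph{Separation data} for $e$ consist of a map $\bar\ell\colon B\to\T$, a lift $\ell\colon Y\to\R^r$ of $\bar\ell\circ e$, a $1$-form $\theta$ on $B$, and a function $g$ on $Y$ with bounded differential, such that
\begin{equation}\label{support}
\bar\ell(\supp d\theta)\subset\Delta\qquad\text{and}\qquad\ell\bigl(e^{-1}(\supp d\theta)\bigr)\subset\Delta.
\end{equation}
A tangent vector $\xi$ \emph{separates} two neighbors $y,y'$ if one of the following holds.
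\begin{itemize}
\item[(F)] We have $\ell(y)\neq\ell(y')$ and $\theta(\xi)\neq0$, and $\xi$ is annihilated by $d\bar\ell$, by $dg_y-dg_{y'}$, and by all branching covectors.
\item[(H)] We have $\ell(y)=\ell(y')$ and $(dg_y-dg_{y'})(\xi)>0$, and $\zeta(\xi)\geq0$ for all branching covectors $\zeta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{flux}
Let $e\colon L\to Z$ be a carrying map to a closed branched $n$-manifold, equipped with separation data. Suppose that any two neighbors $y,y'$ are either separated by some vector or satisfy
\begin{equation}\label{same}
\ell(y)=\ell(y'),\qquad dg_y=dg_{y'},\qquad e(y)\neq e(y').
\end{equation}
Then the conclusion of Proposition~\ref{criterion} holds for $L$.
\end{lemma}
\begin{proof}
Choose $\kappa_1,\ldots,\kappa_r\in(0,1)$ so that $1,\kappa_1,\ldots,\kappa_r$ are linearly independent over $\mathbb{Q}$. Let $\Gamma_j$ be the branched $1$-manifold obtained from $\R/\Z$ by doubling an open arc $(a_j,b_j)$, where $\frac14<a_j<b_j<\frac34$. Take a nonnegative $1$-form $\alpha$ of integral $1$ with compact support in this arc. Let $\alpha_j$ be the form on $\Gamma_j$ which is $\kappa_j\alpha$ on the first copy of the arc and $(\kappa_j-1)\alpha$ on the second.

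Lift the projection $\R\to\R/\Z$ to a path $\gamma_j\colon\R\to\Gamma_j$ as follows. Over $(m+a_j,m+b_j)$, use the first copy if $\{m\kappa_j\}+\kappa_j<1$ and the second copy otherwise, where braces denote fractional parts. Let $\Phi_j$ be the primitive of $\gamma_j^*\alpha_j$ vanishing at $0$. Then $\Phi_j(m)=\{m\kappa_j\}$ for all $m\in\Z$. In particular, $\Phi(\ell)=\sum_j\Phi_j(\ell_j)$ is bounded, and it vanishes for $\ell\in\Delta$.

For generic $a_j$ and $b_j$, the fiber product $Z'=Z\times_{\T}\prod_j\Gamma_j$ formed using $\bar\ell$ is transverse, and $e'=(e,\gamma_1\circ\ell_1,\ldots,\gamma_r\circ\ell_r)$ is a carrying map to $Z'$. Set
\[ \eta=\sum_j\alpha_j\wedge\theta,\qquad\beta=\Phi(\ell)\,e^*\theta+dg. \]
The form $\beta$ is bounded, and~\eqref{support} gives $d\eta=0$ and $d\beta=(e')^*\eta$.

Let $y,y'$ be neighbors for $e'$, and hence for $e$. If $\ell(y)=\ell(y')$, there are no new branching covectors and $\beta_y-\beta_{y'}=dg_y-dg_{y'}$. So~\eqref{nonzero} follows from (H) or~\eqref{same}. Otherwise, take $\xi$ as in (F). The new branching covectors are of the form $\pm d\bar\ell_j$, so they also annihilate $\xi$. For a fine atlas, the images of $y$ and $y'$ in $\Gamma_j$ either coincide or lie outside the support of $\alpha_j$. Therefore
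\[ \Phi(\ell(y))-\Phi(\ell(y'))\equiv\sum_j\kappa_j\bigl(\ell_j(y)-\ell_j(y')\bigr)\not\equiv0\pmod{\Z}, \]
because $\ell(y)-\ell(y')$ is a nonzero integer vector. Evaluating on $\xi$ gives~\eqref{nonzero}.
\end{proof}

\begin{definition}\label{familydef}
A \emph{separating family} on a compact manifold $N$ consists of a number $0<\delta<\frac14$, a compact branched manifold $B$ with a map $w\colon B\to\T$, and a carrying map
\[ e\colon N\times(-\delta,\infty)^r\to B \]
with separation data, such that:
\begin{itemize}
\item[(i)] $w(e(x,u))\equiv u\pmod{\Z^r}$;
\item[(ii)] on $N\times(-\delta,\delta)^r$, the map $e$ is injective and $\ell$ takes values in $\Delta$;
\item[(iii)] any two neighbors are separated by a vector $\xi$ with $dw(\xi)=0$.
\end{itemize}
If $N$ has boundary, we require $\partial B$ to be the disjoint union of the branched manifolds of separating families on the components of $\partial N$, and all of the data to be pulled back from these in a collar.
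\end{definition}

We may always decrease $\delta$. A separating family on $N$ pulls back to the product of $N$ with any other compact manifold.

\begin{example}\label{fibered}
Suppose that $N$ is a fiber bundle over the circle, and let $\theta$ be the pullback of the angular form. Take $B=N\times\T$ with the obvious maps $e$ and $w$, and set $\bar\ell=w$, $\ell(x,u)=u$, and $g=0$. Any two neighbors satisfy (F) for a vector tangent to $N$. We call this the \emph{fibered family}.
\end{example}

\begin{corollary}\label{copies}
If a closed connected manifold $L$ has a separating family, then some projective manifold with a K\"ahler form contains infinitely many disjoint Lagrangian copies of $L$. If $L$ is also orientable, then $\chi(L)=0$.
\end{corollary}
\begin{proof}
Let $u^0\in(0,1)^r$ be a regular value of $w$, and apply Lemma~\ref{flux} to the restriction $L\times(u^0+\Z_{\geq0}^r)\to w^{-1}(u^0)$ of $e$. For the second claim, an oriented Lagrangian satisfies $[L]\cdot[L]=\pm\chi(L)$. If this is nonzero, disjoint copies have linearly independent homology classes, so a closed manifold contains only finitely many.
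\end{proof}

\subsection{Gluing}
The main property of separating families is that they can be glued without any matching condition.

\begin{proposition}\label{gluing}
Any two separating families on a closed connected manifold $M$ are the boundary families of a separating family on $M\times[0,1]$. Consequently, if $N$ is cut along closed two-sided hypersurfaces into pieces which have separating families, then $N$ has one. Its boundary families can moreover be prescribed arbitrarily.
\end{proposition}

The idea is to wind the parameter $u$ back to a constant along a spiral. Sheets with different values of $u$ then become parallel, and we keep them apart using a function. The function must order the sheets in the same way as the branching does.

\begin{proof}
Consider one of the two families, with notation as in Definition~\ref{familydef}. Choose $u^0\in(-\delta,-\delta/2)^r$ so that $(u^0_1,\ldots,u^0_i)$ is a regular value of $(w_1,\ldots,w_i)$ for each $i$. Let $0<\epsilon\ll\delta$, and let $u$ range over $(-\delta/4,\infty)^r$.

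\emph{Step 1: the spiral.} For $1\leq i\leq r$, consider the strip
\[ S_i=\{(s,u)\colon u^0_i-\epsilon\leq s\leq u_i+\epsilon\}. \]
Map its middle part $\{u^0_i+\epsilon\leq s\leq u_i-\epsilon\}$ to the torus $\R/\Z\times\T$ by reducing $(s,u)$. Map its \emph{entrance} $\{s\geq u_i-\epsilon\}$ and its \emph{exit} $\{s\leq u^0_i+\epsilon\}$ to two copies of $[-\epsilon,\epsilon]\times\T$, by $(s-u_i,u)$ and $(s-u^0_i,u)$ respectively. Attach these two collars to the torus as branches, with switch functions
\[ s-u_i+\epsilon\qquad\text{and}\qquad u^0_i+\epsilon-s, \]
both with sign $+1$. Then glue the free end of the $i$th exit to the free end of the $(i+1)$st entrance, preserving $u$. We obtain a compact branched manifold $\Theta$ and a carrying map $j\colon S\to\Theta$, where $S=\bigcup S_i\cong[0,1]\times(-\delta/4,\infty)^r$.

Let $\psi$ be a smooth nondecreasing function with $\psi(t)=0$ for $t\leq0$ and $\psi(t)=t$ for $t\geq\epsilon/2$. Define $\tau\colon S\to(-\delta,\infty)^r$ on $S_i$ by
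\[ \tau=(u^0_1,\ldots,u^0_{i-1},\tau_i,u_{i+1},\ldots,u_r), \]
where $\tau_i$ is $u_i-\psi(u_i-s)$ on the entrance, $s$ on the middle part, and $u^0_i+\psi(s-u^0_i)$ on the exit. Thus $\tau=u$ near the beginning of $S$ and $\tau=u^0$ near its end. Modulo $\Z^r$, the map $\tau$ descends to $\bar\tau\colon\Theta\to\T$.

\emph{Step 2: ordering the sheets.} Set $h_0=0$ and
\[ h_i(u)=\tfrac13\exp(-u_i)\bigl(1+h_{i-1}(u)\bigr). \]
By induction, $0\leq h_i\leq1$. Suppose that $u'-u\in\Z^r$ and that $k\leq i$ is the largest index with $u_k\neq u_k'$. Since $2<\exp(1)$, the difference $h_i(u)-h_i(u')$ has the sign of $u'_k-u_k$.

Let $G$ be the function on $S$ which vanishes at the end of $S_r$ and satisfies $\partial_sG=h_i$ on $S_i$, with two modifications. On $S_i\cap\{s\geq u_i\}$ for $i>1$, we interpolate $\partial_sG$ between $h_i$ and $h_{i-1}$ by a convex combination depending on $s-u_i$. On $S_1\cap\{s\geq u_1\}$, we cut $G$ off to zero using a function of $s-u_1$. The function $h_i$ and its first derivatives are $O(\exp(-u_i))$, while the length of $S_i$ is linear in $u_i$. Hence $G$ and $dG$ are bounded.

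We claim that if $(s,u)$ and $(s',u')$ are neighbors in $S_i$ with the same value of $\tau$, then one of $\pm\partial_s$ satisfies the inequalities in (H) for $G$. For such a pair, $s=s'$, and $u'-u$ is a nonzero integer vector whose entries after the $i$th vanish. If $u_i=u_i'$, there is no branching covector, and $\partial_sG$ takes different values at the two points. This is the only case which occurs in $\{s\geq u_i\}$, and it cannot occur for $i=1$. If instead $u_i<u'_i$, then $h_i(u)>h_i(u')$. The only possible branching covector is then $d(s-u_i)$, which arises when the first point lies in the entrance and the second in the middle part. It is positive on $\partial_s$, which proves the claim.

\emph{Step 3: the fiber product.} Let
\[ B'=\{(b,\vartheta)\in B\times\Theta\colon w(b)=\bar\tau(\vartheta)\}. \]
This fiber product is transverse. Indeed, on a stratum in the $i$th stage of $\Theta$, the last $r-i$ components of $\bar\tau$ are free coordinates, and the $i$th is either submersive or $\epsilon$-close to $u_i^0$. Transversality thus follows from the choice of $u^0$.

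Define $e'\colon M\times S\to B'$ and $g'$ by
\[ e'(x,\sigma)=\bigl(e(x,\tau(\sigma)),j(\sigma)\bigr),\qquad g'(x,\sigma)=g(x,\tau(\sigma))+G(\sigma). \]
Pull back $\bar\ell$, $\ell$, and $\theta$, and let $w'$ be the coordinate $u$ on $\Theta$. Conditions (i) and (ii) hold with $\delta/4$ in place of $\delta$, as does~\eqref{support}.

Let $(x,\sigma)$ and $(x',\sigma')$ be neighbors. If the points $(x,\tau(\sigma))$ and $(x',\tau(\sigma'))$ are distinct, they are neighbors for $e$, and they are separated by some $\xi$ with $dw(\xi)=0$. Then $(\xi,0)$ is tangent to $B'$ and separates the original pair. If the two points are equal, then $\ell$ agrees at the pair, the contributions of $g$ to $dg'$ cancel, and all branching covectors come from $\Theta$. In this case a lift of the vector $\pm\partial_s$ from Step 2 satisfies (H). Thus (iii) holds.

\emph{Step 4: matching the ends.} On the last exit, $\tau$ depends only on $s$ and takes values in $(-\delta,\delta)^r$. There $e(\cdot,\tau)$ embeds $M$ in $B$. Beyond the last switch, we discard all points of $B'$ outside the image of $e'$. This only removes sheets from the local models, so the result is again a branched manifold. It now ends in an unbranched collar $M\times\T\times[0,\epsilon)$, with coordinate $t=s-u^0_r+\epsilon$.

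Neighbors in this collar have the same $x$ and $t$. We may therefore cut off $g(x,u^0)$, $\ell(x,u^0)$, and $\theta$ by a function of $t$ without affecting (H). Condition~\eqref{support} is preserved because $\ell\in\Delta$ there. Near $t=0$ the data are now
\[ \ell=0,\qquad\theta=0,\qquad g'=t\,h_r(u), \]
and these do not depend on the original family.

Perform the same construction for the second family, reversing the sign of $G$ and the signs of the switches of $\Theta$. The claim in Step 2 is unaffected, and the collar now has $g'=-t\,h_r(u)$. The two halves glue along $t=0$ to give the required family. The remaining assertions follow by inserting such cylinders.
\end{proof}

\subsection{Existence}
A \emph{round $k$-handle} of dimension $n$ is a copy of $S^1\times D^k\times D^{n-k-1}$ attached along $S^1\times S^{k-1}\times D^{n-k-1}$. We use Asimov's fundamental lemma~\cite{Asimov}: for $1\leq k\leq n-2$, a $k$-handle and a $(k+1)$-handle attached along disjoint subsets of one boundary component can be replaced by a single round $k$-handle.

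\begin{lemma}\label{round}
Let $N$ be a connected orientable cobordism of dimension $n\geq4$ between nonempty connected closed manifolds, with $\chi(N,\partial_-N)=0$. Then $N$ is obtained from a collar of $\partial_-N$ by attaching round handles of indices between $1$ and $n-2$, in such a way that every intermediate level is connected.
\end{lemma}
\begin{proof}
We follow Asimov's argument, keeping track of the levels. Take an ordinary handle decomposition with indices between $1$ and $n-1$, in increasing order. Its levels are connected. There are equally many handles of even and odd index, so we can group them in pairs with indices $a<b$ of opposite parity.

For each pair, choose integers $k_1,\ldots,k_m$ in $[1,n-2]$ as follows. If $b\geq a+3$, take $a+1,a+3,\ldots,b-2$. If $b=a+1$, take $m=1$, with $k_1=a+1$ when $a<n-2$ and $k_1=a-1$ when $a=n-2$. For each $i$, create a canceling pair of handles of indices $k_i$ and $k_i+1$, in a small disk disjoint from all other attaching regions.

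Now attach the new $k_1$-handle together with the $a$-handle. Immediately afterwards, attach the $(k_i+1)$-handle together with the $k_{i+1}$-handle, for $i=1,\ldots,m-1$. Finally, attach the $(k_m+1)$-handle together with the $b$-handle. Each step attaches two disjoint handles of adjacent indices, which combine to a round handle. Every level is the connected sum of an original level with manifolds $S^k\times S^{n-1-k}$, where $1\leq k\leq n-2$, so it is connected.
\end{proof}

\begin{proposition}\label{existence}
Let $N$ be a compact connected orientable manifold. If $N$ and all of its boundary components have Euler characteristic zero, then $N$ has a separating family.
\end{proposition}
\begin{proof}
We use induction on $n=\dim N$. If $n\leq2$, then $N$ is a circle, an annulus, or a torus, and Example~\ref{fibered} applies. If $n=3$, the boundary consists of tori. By the Lickorish--Wallace theorem~\cite{Lickorish}, removing some solid tori from $N$ leaves the exterior of a link in $S^3$. This link is a closed braid~\cite{Alexander}, and after we also remove a neighborhood of the braid axis, the remainder fibers over the circle. So Proposition~\ref{gluing} applies.

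Let $n\geq4$. First consider a cobordism obtained from $M\times[0,1]$ by attaching one round handle. Let $M'\subset M$ be the complement of a slightly enlarged attaching region, and suppose that each component of $M'$ has Euler characteristic zero. By induction and Proposition~\ref{gluing}, $M'$ has a separating family which near $\partial M'$ is the fibered family for the circle factor of the handle. Pull it back to $M'\times[0,1]$. The rest of the cobordism is a product with that circle, so the family extends over it as a fibered family.

It remains to cut $N$ into such cobordisms and fibered pieces. Remove two disjoint copies of $S^1\times D^{n-1}$. Let $\partial_+$ be the boundary of one of them, and let $\partial_-$ be the rest of the boundary. Join the components of $\partial_-$ by round $1$-handles, placed in thin neighborhoods of arcs. The resulting cobordisms are of the kind just considered, since removing a circle from a component changes neither its connectedness nor its Euler characteristic.

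Lemma~\ref{round} applies to what is left. Every level $M$ is connected and satisfies $\chi(M')=\chi(M)=0$. For a round handle of index less than $n-2$, the manifold $M'$ is connected by general position. For index $n-2$, the next level is obtained by capping the two boundary components of $M'$ separately. As that level is connected, so is $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
If $\chi(L)=0$, combine Proposition~\ref{existence} and Corollary~\ref{copies}. The converse was shown in the proof of Corollary~\ref{copies}.
\end{proof}

\section{A universal branched manifold}\label{universal}
From now on $n\geq5$ is odd and $r=3n+4$.

\subsection{Cubical spines}
Fix a $\Z^{n+1}$-periodic handle decomposition of $\R^{n+1}$ obtained by thickening the unit cubes of all dimensions. There is a handle of index $\dim c$ for each cube $c$, and two handles meet only if one cube is a face of the other. An \emph{immersed complex} is a cubical complex $K$ with a locally injective cubical map to $\R^{n+1}$. Gluing the corresponding handles according to $K$ gives an $(n+1)$-manifold $H(K)$, and we write $L(K)=\partial H(K)$. An elementary collapse of $K$ removes a canceling pair of handles, so it does not change $H(K)$.

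\begin{lemma}\label{spine}
Every closed, simply connected, stably parallelizable $n$-manifold $L$ is diffeomorphic to $L(K)\#\Sigma$, where $\Sigma$ is a homotopy sphere and $K$ is a finite immersed complex of dimension at most $n-2$. Moreover, the vertices of $K$ can be labeled by $\Z^{2n+3}$ so that labels on a common cube differ by at most $1$ in each coordinate, and distinct vertices over the same point of $\Z^{n+1}$ have distinct labels.
\end{lemma}
\begin{proof}
Since $n$ is odd, $L$ is framed cobordant to a homotopy sphere $\Sigma$~\cite{KM}. Thus $L=L'\#\Sigma$, where $L'$ bounds a parallelizable manifold $E$. By framed surgery we may assume that $E$ is $2$-connected. Then $H_i(E,L')=0$ for $i\leq2$, so $E$ can be built on $L'$ from handles of index at least $3$~\cite{Smale}. Dually, there is a Morse function $f\colon E\to(-\infty,4]$ with $f^{-1}(4)=L'$, with no critical values in $[-1,4]$, and with all indices at most $n-2$.

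Immerse $E$ in $\R^{n+1}$~\cite{Hirsch}. After composing with a diffeomorphism of $E$, we may assume that each critical point maps to a rational point, and that $f$ is a constant plus a diagonal quadratic form in the Euclidean coordinates centered there. Pull back the grid of mesh $1/m$, where $m$ is large and the critical points are vertices. For $t\leq3$, let $Q_t$ consist of the cubes all of whose vertices satisfy $f\leq t$.

We now match cubes within lower stars, as is usual in discrete Morse theory~\cite{Forman,RWS}. Order the vertices by the value of $f$, breaking ties arbitrarily. Let $v$ be a vertex which is not critical. There is an edge vector $b$ of the grid such that
\[ f(x+b)<f(x)<f(x-b) \]
for all vertices $x$ of the cubes through $v$ which are orthogonal to $b$. Near a critical point, take $b$ along a coordinate which is nonzero at $v$. Elsewhere the claim holds for large $m$ because $|df|$ is bounded below. The cubes whose last vertex is $v$ therefore fall into pairs $(c,c+[0,b])$. If $v$ is critical, the cubes with last vertex $v$ lie in the negative coordinate plane, so they have dimension at most $n-2$.

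Removing pairs in decreasing order of $v$, and then of dimension, collapses $Q_2$ onto $Q_0$. Next, for $d=n+1,n,n-1$ in turn, remove the remaining $d$-cubes of $Q_0$ together with their partners, in decreasing order of $v$. Each partner is a free face when it is removed. Hence $Q_0$ collapses onto a complex $K$ of dimension at most $n-2$.

For large $m$ we have nested domains
\[ H(Q_0)\subset\{f\leq1\}\subset H(Q_2)\subset\{f\leq3\}. \]
The region between the first and third is a product, as is the region between the second and fourth. So the region between the second and third is an invertible cobordism. By the $h$-cobordism theorem, $L(K)\cong L(Q_2)\cong L'$.

Finally, embed $E$ in $\R^{2n+3}$ by a map with small derivative, multiply this map by $m$, and round down its values at the vertices. For large $m$ these labels have the required properties.
\end{proof}

Let $\mathcal{U}$ be the complex whose cubes are the unit cubes of $\R^{n+1}$ of dimension at most $n-2$, equipped with a labeling of their vertices by elements of $\Z^{2n+3}$ that differ by at most $1$ in each coordinate. The group $\Z^r$ acts freely on $\mathcal{U}$ with finitely many orbits of cubes. Each cube is disjoint from its nontrivial translates under $\Lambda=3\Z^r$. The complexes of Lemma~\ref{spine} are immersed subcomplexes of $\mathcal{U}$.

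\subsection{Construction}
\begin{proposition}\label{carrier}
There is a branched $n$-manifold $\widetilde N$ with a free proper action of $\Lambda$ and closed quotient $N$, with the following properties.
\begin{itemize}
\item[(i)] For every finite connected immersed subcomplex $K\subset\mathcal{U}$ and every homotopy $n$-sphere $\Sigma$, there is an injective carrying map $L(K)\#\Sigma\to\widetilde N$.
\item[(ii)] Every stratum of $\widetilde N$ is the interior of a compact orientable manifold with corners which maps to $\widetilde N$, whose faces are defined by switch functions, and whose Euler characteristic is zero.
\end{itemize}
\end{proposition}
\begin{proof}
Start with the disjoint union of the boundary spheres of the $0$-handles, one for each vertex of $\mathcal{U}$. It satisfies (ii) because $n$ is odd. We treat the remaining $\Lambda$-orbits of cubes one at a time, in order of dimension, making all choices equivariantly. At each stage we will have injective carrying maps from $L(K)$, for the finite immersed subcomplexes $K$ made of cubes already treated. For $K'\subset K$, the maps will agree on $L(K')\cap L(K)$.

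Let $c$ be the next cube. The attaching region of its handle is a subset
\[ T_c\cong A\times D^q\subset L(\partial c),\qquad A=S^{\dim c-1},\quad q=n+1-\dim c\geq3. \]
It is embedded in the branched manifold constructed so far, and it is disjoint from its translates. Perturb the core $A$ inside $T_c$ to be transverse to all strata. We can then represent its normal framing by vector fields which annihilate each switch function near the points where it is active. Their flows give a thinner tube $A\times D^q\subset T_c$, which meets each stratum $\sigma$ in $(A\cap\sigma)\times D^q$.

Choose a solid torus $D\cong S^1\times D^{q-1}$ in the interior of $D^q$, containing the origin in its interior. Set $O_c=A\times D$, and let $P_c$ be the result of surgery on $O_c$ along the framed sphere $A\times\{0\}$. Attach $P_c$ as a new branch along $\partial P_c=\partial O_c$. As its switch function we use a collar coordinate for $\partial D$ which is positive inside $D$. It is independent of the old switch functions, and each local model along $\partial O_c$ gains one sheet.

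Fix a diffeomorphism, relative to the boundary, from the surgered tube $D^{\dim c}\times S^{q-1}$ to $(T_c\setminus O_c)\cup P_c$. For $K$ containing $c$, use it to define the carrying map on the part of $L(K)$ in the handle of $c$. The attaching regions of cubes of the same dimension in an immersed complex are disjoint, so this preserves the inductive hypothesis.

We check (ii). A stratum $\sigma$ is replaced by $\sigma\setminus O_c$ and by the components of
\[ (A\cap\sigma)\times\operatorname{Int}D\qquad\text{and}\qquad(A\cap\sigma)\times\partial D. \]
The latter have a circle factor, so their Euler characteristics vanish, and hence $\chi(\sigma\setminus O_c)=0$. Since $q\geq3$, the complement $D^q\setminus D$ is connected. Therefore $\sigma\setminus O_c$ is connected, and is a single stratum. The only other new stratum is the interior of the connected manifold $P_c$. As $n$ is odd, $\chi(P_c)=\frac12\chi(\partial P_c)=0$. The statement about corners is preserved, since the old strata are cut along a transverse hypersurface.

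There are finitely many oriented homotopy $n$-spheres~\cite{KM}. For each of them, and each $\Lambda$-orbit of vertices, choose a new disk in the boundary of the $0$-handle which misses all handles of positive index at most $n-2$. Take $O\cong S^1\times D^{n-1}$ in this disk, and attach $O\#\Sigma$ as a branch along $\partial O$. This preserves (ii) and gives (i).
\end{proof}

\subsection{Blocks}
The switch functions of $\widetilde N$ are indexed by the attached branches, and a sheet through a point is determined by the branches that it enters. Hence the local model transverse to a stratum $\sigma$ has no monodromy along $\sigma$. Let $C_\sigma$ be this model over the cube $[-\epsilon,\epsilon]^{n-\dim\sigma}$. The strata are relatively compact and $\Lambda$ is torsion free, so they project diffeomorphically to the strata of $N$.

Working upwards in dimension, choose a product neighborhood of each stratum of $N$ in which the active switch functions are the transverse coordinates. We require that near a lower stratum $\sigma'$, the projection to $\sigma$ is given by setting some of the coordinates on $C_{\sigma'}$ to zero. Let $F_\sigma\subset\sigma$ be obtained by deleting the collars $\{|x_a|<\epsilon\}$ of the faces. For small $\epsilon$, the \emph{blocks}
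\[ F_\sigma\times C_\sigma \]
cover $N$ and have disjoint interiors. We enlarge the transverse factors slightly so that adjacent blocks overlap. The block of a lower stratum $\sigma'$ then meets that of $\sigma$ in sets of the form
\begin{equation}\label{overlap}
F_{\sigma'}\times R\times C_\sigma,\qquad R\times C_\sigma\subset C_{\sigma'},
\end{equation}
where $R$ is a piece of a stratum of $C_{\sigma'}$. The sets $F_{\sigma'}\times R$ cover a collar of $\partial F_\sigma$. We round the corners of $F_\sigma$ within this collar.

\begin{lemma}\label{position}
There is a smooth map $\nu\colon\widetilde N\to\R^r$, equivariant with respect to an isomorphism $\Lambda\cong\Z^r$, which on each lift of a block depends only on the factor $C_\sigma$.
\end{lemma}
\begin{proof}
Work downwards in dimension, starting with constants on the blocks of the open strata. On a lift of the block of $\sigma'$, the map is already defined on the overlaps with the blocks of higher strata. By~\eqref{overlap}, it depends only on $C_{\sigma'}$ there. Extend it over $C_{\sigma'}$, and then equivariantly to the other lifts.
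\end{proof}

\section{Lagrangian embeddings}\label{final}
We now separate the sheets of $\widetilde N\to N$ by using the position $\nu$ of a sheet as the parameter of a separating family.

\begin{lemma}\label{compatible}
There are separating families $e_\sigma\colon F_\sigma\times(-\delta,\infty)^r\to B_\sigma$ whose products with the transverse models $C_\sigma$ agree on the overlaps~\eqref{overlap}.
\end{lemma}
\begin{proof}
Work upwards in dimension, and suppose that the families have been chosen for the strata below $\sigma$. Their pullbacks to the sets $F_{\sigma'}\times R$ agree on overlaps. So the branched manifolds $B_{\sigma'}\times R$, with their data, glue together over a collar of $\partial F_\sigma$. Conditions (i)--(iii) of Definition~\ref{familydef} persist, since for a fine atlas any two neighbors lie in a common piece.

Near a face of $F_\sigma$, the switch function defining that face is one of the coordinates on $R$, and the data are invariant under translation in this coordinate. Near a corner they are invariant in all of the corresponding coordinates. They are therefore a product in a collar of the rounded boundary, and they give a separating family on each of its components.

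These components have Euler characteristic zero by Corollary~\ref{copies}, and $\chi(F_\sigma)=0$ by Proposition~\ref{carrier}(ii). By Propositions~\ref{existence} and~\ref{gluing}, the boundary families extend over $F_\sigma$. There are finitely many strata, so we may use a common $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L_1,L_2,\ldots$ be a sequence in which every closed, simply connected, stably parallelizable $n$-manifold occurs infinitely often, up to diffeomorphism. By Lemma~\ref{spine} and Proposition~\ref{carrier}(i), each $L_i$ has an injective carrying map to $\widetilde N$. Translating these maps successively by elements of $\Lambda$, we can make their images pairwise disjoint and arrange that $\nu(L_i)\subset(0,\infty)^r$. We regard $L=\coprod_iL_i$ as a subset of $\widetilde N$.

By Lemma~\ref{compatible}, the products $B_\sigma\times C_\sigma$ glue to a closed branched manifold $B$, equipped with maps $w,\bar\ell\colon B\to\T$ and a $1$-form $\theta$. By Lemma~\ref{position}, the map $\nu$ induces $\bar\nu\colon B\to\T$, which depends only on the factors $C_\sigma$. Choose a regular value $u^0\in(0,1)^r$ of $w-\bar\nu$, and set
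\[ Z=\{w-\bar\nu=u^0\}\subset B. \]
This is a closed branched $n$-manifold. For a point $y=(x,z)$ of $L$ in a lift of the block $F_\sigma\times C_\sigma$, put $u=\nu(y)+u^0$ and define
\[ e(y)=\bigl(e_\sigma(x,u),z\bigr),\qquad\ell(y)=\ell_\sigma(x,u),\qquad g(y)=g_\sigma(x,u). \]
These formulas agree on overlaps, and they define a carrying map $e\colon L\to Z$ with separation data. In particular, $dg$ is bounded, since it is a restriction of one of the finitely many bounded forms $dg_\sigma$.

Let $y=(x,z)$ and $y'=(x',z')$ be neighbors, with parameters $u$ and $u'$. For a fine atlas, their images lie in a common piece $B_\sigma\times C_\sigma$.

Suppose that $(x,u)\neq(x',u')$. Then these are neighbors for $e_\sigma$, so they are separated by a vector $\xi$ tangent to $B_\sigma$ with $dw(\xi)=0$. The vector $(\xi,0)$ is annihilated by $d\bar\nu$, so it is tangent to $Z$. It is also annihilated by the branching covectors coming from $C_\sigma$. Hence it separates $y$ and $y'$.

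Suppose instead that $(x,u)=(x',u')$. Since $\Lambda$ acts freely on the values of $\nu$, the points $y$ and $y'$ lie in the same lift of the block. They are distinct points of $\widetilde N$, so $z\neq z'$, and~\eqref{same} holds.

Lemma~\ref{flux} now gives an injective Lagrangian immersion of $L$ into a smooth connected projective $n$-fold with a K\"ahler form. Its restrictions to the closed manifolds $L_i$ are embeddings with pairwise disjoint images.
\end{proof}

\end{document}
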